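# The whole mean excess plot: limit theory across the infinite-variance boundary, exact rates, and adaptive confidence bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Ghosh found weak limits for the mean excess plot under bias conditions, after deleting a fixed fraction of its points. They left open the case of extreme value index $\xi=1/2$ and the rate of convergence. We approximate the whole plot, for every $\xi<1$, under the domain-of-attraction condition alone. We then settle the case $\xi=1/2$ and find the exact order of the distance to the Brownian limit for $0<\xi\le1/2$. Finally, we prove a Darling–Erdős theorem for the studentized plot and construct untruncated confidence bands whose coverage is asymptotically exact for all $\xi<1$.

## 1. Introduction

Let $X_{(1)}\ge\dots\ge X_{(n)}$ be the order statistics of an i.i.d. sample from $F$. Write $\bar F=1-F$ and $n_x=\#\{i:X_i>x\}$. The mean excess function and its estimator are

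$$M(x)=E[X-x\mid X>x],\qquad \hat M(x)=\frac1{n_x}\sum_{X_i>x}(X_i-x).$$

The mean excess plot consists of the points $(X_{(i)},\hat M(X_{(i)}))$, $2\le i\le k$.

### Previous results

For $\bar F$ regularly varying with index $-1/\xi$, Das and Ghosh [10, Theorems 4.3 and 4.6] obtain a Gaussian limit if $0<\xi<1/2$ and a stable limit if $1/2<\xi<1$. They treat $\xi\le0$ in [11]. These theorems concern only the points with $i\ge\varepsilon k$ and require bias conditions. They give different bands in different regimes, and none at $\xi=1/2$. That case and the rate of convergence are listed as open in [10, Remark 4.8 and Section 7].

Hall and Wellner [14] and Csörgő and Zitikis [5] construct bands for $M$ from the full-sample Gaussian limit at rate $\sqrt n$, which requires finite variance. Sums of the largest observations are treated in [6, 7, 8]. In particular, asymptotic normality of such a sum at $\xi=1/2$ is known. Drees [12] gives weighted approximations of the tail quantile process under second-order conditions.

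### What is new

1. Theorem 1 approximates the plot and its empirical variance at all thresholds, for every $\xi<1$, with no second-order condition.
2. Theorem 2 extends the Das–Ghosh theorem to $\xi=1/2$. Under their local assumption, it gives a necessary and sufficient bias condition. It also corrects their Gaussian limit.
3. Theorem 3 gives matching upper and lower bounds on the rate of convergence of the whole plot for $0<\xi\le1/2$.
4. Theorem 4 gives the limit law of the largest studentized deviation for every $\xi<1$.
5. Theorem 5 gives bands that need no truncation and no choice of regime, and that allow $k=n-1$.

We use the weighted-approximation method of [3, 16]. The Brownian time change appears in [14] for finite variance. Self-normalization of ordinary partial sums is studied in [15], and its Darling–Erdős theory in [4]. We do not treat dependent data, the QQ plot, or infinite means.

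## 2. Results

### Setting

The distribution $F$ may depend on $n$, and $n$ may run through any sequence tending to infinity. We assume that $F$ has a finite mean and support bounded below. Always $k=k_n\to\infty$ and $k\le n-1$.

Let $b(y)=F^{\leftarrow}(1-1/y)$, with $b(1)$ the left endpoint, and put

$$\mu(y)=y\,E(X-b(y))_+,\qquad m(t)=\frac{\mu(n/t)}{\mu(n)}\quad(0<t\le n).$$

For continuous $F$ we have $\mu(y)=M(b(y))$. Dependence on $n$ is mostly suppressed.

**Condition A($\xi$), $\xi<1$.** We have $m(t)\to t^{-\xi}$ locally uniformly on $(0,\infty)$. For each $\delta>0$ there is $C_\delta$ such that, for all large $n$,

$$C_\delta^{-1}(t/s)^{-\xi-\delta}\le \frac{m(t)}{m(s)}\le C_\delta (t/s)^{-\xi+\delta},\qquad 0<s\le t\le n.\tag{1}$$

*This holds for every fixed $F$ as above in the max-domain of attraction with index $\xi<1$.* Indeed, let $a_F$ be the usual auxiliary function, which is regularly varying with index $\xi$. Dominated convergence, justified by [13, Theorem B.2.18], gives

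$$\mu(y)=\int_1^\infty (b(yu)-b(y))u^{-2}\,du\sim \frac{a_F(y)}{1-\xi}.$$

Also $\mu(y)/y$ is positive, finite and nonincreasing on $[1,\infty)$. So (1) is Potter's bound [1, Theorem 1.5.6].

The condition also holds for generalized Pareto distributions (GPDs) with shapes $\xi_n\to\xi$ at any rate, since then $m(t)=t^{-\xi_n}$.

Write $X_{(i)}=b(n/\gamma_i)$, where $\gamma_1<\dots<\gamma_n$ are uniform order statistics on $(0,n)$. Set

$$N(t)=\#\{i:\gamma_i<t\},\qquad q(t)=\frac{b(n/t)-b(n)-\mu(n)}{\mu(n)},\qquad v(t)=\frac1t\int_0^tq(s)\,ds.$$

Then $q$ is nonincreasing and right-continuous, and

$$v(t)=-\int_1^t\frac{m(r)}r\,dr,\qquad q=v-m.\tag{2}$$

Define

$$Z(t)=\sum_{\gamma_i<t}\big(q(\gamma_i)-v(t)\big),\qquad V(t)^2=\min_{c\in\mathbb R}\sum_{\gamma_i<t}\big(q(\gamma_i)-c\big)^2.\tag{3}$$

These describe the error of the plot and its empirical variance. Let $S(x)^2=\sum_{X_i>x}(X_i-x-\hat M(x))^2$. If $F$ is continuous and $t=n\bar F(x)$, then almost surely, for all $x\in[b(1),X_{(1)})$,

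$$n_x\big(\hat M(x)-M(x)\big)=\mu(n)Z(t),\qquad S(x)=\mu(n)V(t).\tag{4}$$

The natural clock for $Z$ is

$$\tau(t)=\int_0^t m(s\vee1)^2\,ds,\qquad \sigma(t)=\sqrt{\tau(t)\vee1}.$$

If $\xi\le1/2$, then $\sigma(k)\to\infty$ by Fatou's lemma. If $\xi>1/2$, then $\sigma(n)$ is bounded by (1).

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit Poisson process. For $1/2<\xi<1$, define $Z_\xi,V_\xi$ by (2) and (3), with $m(t)=t^{-\xi}$ and with $\Gamma_i$ in place of $\gamma_i$. Writing $\kappa=\xi/(1-\xi)$,

$$Z_\xi(t)=\kappa^{-1}\sum_{\Gamma_i<t}\Big(\Gamma_i^{-\xi}-\frac{t^{-\xi}}{1-\xi}\Big).$$

### The whole plot

**Theorem 1.** Assume A($\xi$). The following hold on suitable probability spaces.

(a) Let $\eta=1/(6+6|\xi|)$. There are standard Brownian motions $W_n$ such that

$$\sup_{0<t\le n}\frac{|Z(t)-W_n(\tau(t))|+|V(t)-\sigma(t)|}{\sigma(t)^{1-\eta}}=O_P(1).$$

If $\xi>0$, then even $\sup_{0<t\le n}|Z(t)-W_n(\tau(t))|=O_P(1)$.

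(b) If $1/2<\xi<1$, then $Z_\xi$ and $V_\xi$ have finite limits at infinity almost surely, and

$$\sup_{0<t\le n}\big(|Z(t)-Z_\xi(t)|+|V(t)-V_\xi(t)|\big)\xrightarrow{P}0.$$

In particular, for every $\xi\le1/2$ the process

$$Y_n(y)=Z\big(\tau^{-1}(y\tau(k))\big)/\sigma(k),\qquad 0\le y\le1,$$

converges weakly to Brownian motion in the uniform norm.

### The Das–Ghosh normalization

Fix $F$, not necessarily continuous or bounded below, with $\bar F$ regularly varying of index $-1/\xi$, $0<\xi<1$. Let $k/n\to0$ and $\beta=b(n/k)$. Put

$$r_n=\begin{cases}\sqrt k,&\xi<1/2,\\ k\beta\,\big(\int_1^k b(n/s)^2ds\big)^{-1/2},&\xi=1/2,\\ k\beta/b(n),&\xi>1/2,\end{cases}\qquad \delta_n=\int_1^\infty\Big(\frac nk\bar F(\beta y)-y^{-1/\xi}\Big)dy,$$

$$P_n(t)=\sqrt k\Big(\frac{X_{(\lceil kt\rceil)}}{X_{(k)}}-t^{-\xi}\Big),\qquad Q_n(t)=r_n\Big(\frac{\hat M(X_{(\lceil kt\rceil)})}{X_{(k)}}-\kappa t^{-\xi}\Big).$$

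Let $B$ be a Brownian bridge, and define $P_\xi(t)=\xi t^{-1-\xi}B(t)$ and

$$Q_\xi(t)=\begin{cases}\xi t^{-1}\int_0^t s^{-1-\xi}B(s)\,ds-\xi t^{-1-\xi}B(t),&\xi<1/2,\\ \zeta_\xi/t,&\xi\ge1/2.\end{cases}$$

Here $\zeta_\xi$ is independent of $B$, and $\zeta_{1/2}$ is standard normal. For $\xi>1/2$, $\zeta_\xi=\kappa Z_\xi(\infty)$ is the centred, spectrally positive stable variable with Lévy tail $x^{-1/\xi}$.

**Theorem 2.** Suppose, as in [10, Assumption 3.2], that

$$\sqrt k\Big(\frac nk\bar F(\beta y^{-\xi})-y\Big)\to0\quad\text{locally uniformly in }y>0.\tag{5}$$

Fix $\varepsilon\in(0,1)$. Then $(P_n,Q_n)\Rightarrow(P_\xi,Q_\xi)$ uniformly on $[\varepsilon,1]$ **if and only if** $r_n\delta_n\to0$.

Up to $o(1)$ in Hausdorff distance, the random set $\mathcal{MN}_n$ of [10] is the range of $t\mapsto(t^{-\xi}+P_n(t),\ \kappa t^{-\xi}+Q_n(t))$. Convergence in the Fell topology therefore follows. If $\bar F(x)\sim cx^{-2}$, then $r_n\sim\sqrt{k/\log k}$. For $\xi<1/2$, [10] imposes the stronger bias condition with an absolute value inside the integral.

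**Remark.** The term $-\xi t^{-1-\xi}B(t)$ is missing from [10, Theorem 4.3]. Here is a direct check that it is needed. For a Pareto sample, $\hat M(X_{(i)})/X_{(i)}$ is independent of $X_{(i)}/X_{(k)}$. Hence $Q_\xi(t)-\kappa P_\xi(t)$ must be uncorrelated with $P_\xi(t)$. With the term, the covariance is $0$. Without it, the covariance is $\xi^2t^{-1-2\xi}(1-t)$.

### The rate of convergence

Let $\rho_n$ be the Prokhorov distance, in its coupling form, between $Y_n$ and Brownian motion $W$. That is, $\rho_n$ is the infimum of those $\epsilon$ for which some coupling has $P(\|Y_n-W\|_\infty>\epsilon)\le\epsilon$.

**Theorem 3.** Assume A($\xi$) with $0<\xi\le1/2$. Let $\pi_n$ be the largest $\pi\in\{1/2,1/4,\dots\}$ with $m(\pi)\ge\pi\sigma(k)$. Then $\rho_n\asymp\pi_n$. In particular, if $F$ is fixed and $\bar F(x)\sim cx^{-1/\xi}$, then

$$\rho_n\asymp k^{-(1-2\xi)/(2+2\xi)}\quad(\xi<1/2),\qquad \rho_n\asymp(\log k)^{-1/3}\quad(\xi=1/2).$$

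### Suprema and confidence bands

Now let $F$ be continuous, and let $I_n=[X_{(k+1)},X_{(2)})$. This interval contains every threshold with between $2$ and $k$ exceedances. Define

$$K_n=\sup_{x\in I_n}\frac{n_x|\hat M(x)-M(x)|}{S(X_{(k+1)})},\qquad T_n=\sup_{x\in I_n}\frac{n_x|\hat M(x)-M(x)|}{S(x)}.$$

Thus $T_n$ is the largest absolute $t$-statistic along the plot. We normalize it by an observable measure of the length of the clock:

$$L_n=e+\log\frac{S(X_{(k+1)})^2}{S(X_{(3)})^2},\qquad G_n=a(L_n)T_n-d(L_n),$$

where $a(L)=\sqrt{2\log L}$ and $d(L)=2\log L+\frac12\log\log L-\frac12\log\pi$.

**Theorem 4.** Assume A($\xi$), with $F$ continuous.

(a) If $\xi\le1/2$, then $K_n\Rightarrow\sup_{[0,1]}|W|$ and $P(G_n\le x)\to\exp(-e^{-x})$. Also $L_n=\log\tau(k)+O_P(1)$.

(b) If $1/2<\xi<1$, then

$$(K_n,T_n,L_n)\Rightarrow\Big(\sup_{t>\Gamma_2}\frac{|Z_\xi(t)|}{V_\xi(\infty)},\ \ \sup_{t>\Gamma_2}\frac{|Z_\xi(t)|}{V_\xi(t)},\ \ e+\log\frac{V_\xi(\infty)^2}{V_\xi(\Gamma_3)^2}\Big).$$

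The limit laws of $K_n$ and $G_n$ have no atoms.

The theorem shows three regimes:

- If $\xi<1/2$, then $\log\tau(k)\sim(1-2\xi)\log k$, so $T_n/\sqrt{2\log\log k}\to1$ in probability.
- If $\bar F(x)\sim cx^{-2}$, then $\tau(k)\asymp\log k$, so $T_n/\sqrt{2\log\log\log k}\to1$ in probability.
- If $\xi>1/2$, then $T_n$ converges in law without normalization.

One calibration nevertheless works throughout. Fix $\alpha\in(0,1)$. Let $c_K(k,\theta)$ and $c_G(k,\theta)$ be the $(1-\alpha)$-quantiles of the statistics $K$ and $G$ for a GPD sample of size $k+1$ and shape $\theta<1$. They can be computed by simulation.

**Theorem 5.** Assume A($\xi$), with $F$ continuous. Let $\hat\xi<1$ be any estimator with $\hat\xi\to\xi$ in probability.

(a) Each of the following events has probability tending to $1-\alpha$:

$$|\hat M(x)-M(x)|\le c_K(k,\hat\xi)\,\frac{S(X_{(k+1)})}{n_x}\quad\text{for all }x\in I_n;$$

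$$|\hat M(x)-M(x)|\le \frac{c_G(k,\hat\xi)+d(L_n)}{a(L_n)}\,\frac{S(x)}{n_x}\quad\text{for all }x\in I_n.$$

(b) Suppose also that $F$ is fixed, $\xi>0$, $k/n\to0$ and $\omega_n\sqrt{k\log\log k}\to0$, where $\omega_n=\sup_{x\ge b(n/(2k))}|M(x)/x-\kappa|$. Then (a) also holds with $M(x)$ replaced by the limiting line $\kappa x$.

No rate is required of $\hat\xi$, even at $\xi=1/2$. For fixed $F$ in a max-domain of attraction, one may use Pickands' estimator with intermediate sequence $\lfloor\sqrt k\rfloor$, capped at $1-1/k$; see [13, Theorem 3.3.1]. The first band extends the Hall–Wellner band to infinite variance.

## 3. Proof of Theorem 1

Constants $C$ may change from line to line. They do not depend on $n$, on $t$, or on dyadic indices.

### The empirical process

Put $A(t)=N(t)-t$. We use the Mason–van Zwet inequality [16] in the following form. On a suitable space there is a continuous centred Gaussian process $B_n$ on $[0,n]$, with covariance $s\wedge t-st/n$, such that for universal positive constants $c_1,c_2,c_3$,

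$$P\Big(\sup_{t\le u}|A(t)-B_n(t)|>c_1\log u+x\Big)\le c_2e^{-c_3x},\qquad 1\le u\le n,\ x>0.$$

A union bound over $u=2^j\wedge n$, with $(j+1)x$ in place of $x$, shows that

$$\Delta=\sup_{1\le t\le n}\frac{|A(t)-B_n(t)|}{1+\log t}$$

has exponential tails, uniformly in $n$. Since $B_n$ has the law of $W(t)-tW(n)/n$, it follows that

$$\|A\|_\nu:=\sup_{1\le t\le n}t^{-\nu}|A(t)|=O_P(1)\qquad(1/2<\nu\le1).$$

If $t\ge1$ and $N(t)\ge1$, then $t/N(t)\le\max\{2,(2\|A\|_{2/3})^3\}$. Hence

$$\sup_{t:\,N(t)\ge1}t/N(t)=O_P(1).\tag{6}$$

### Separating the largest observations

Let $\Theta=\sum_{\gamma_i<1}(m+v)(\gamma_i)$. By (1) and (2), $E\Theta=2\int_0^1m\le C$. For $s\le t\le1$ we have $|q(s)-v(t)|\le m(s)+v(s)$. Therefore each of

$$\sup_{t\le1}|Z(t)|,\qquad V(1),\qquad \sum_{\gamma_i<1}|q(\gamma_i)|$$

is at most $\Theta$.

Let $\tilde q=0$ on $(0,1)$ and $\tilde q=q$ on $[1,n]$. For $1\le t\le n$ put

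$$f_t(s)=(\tilde q(s)-v(t))\,1\{s<t\}.$$

The Stieltjes measure $df_t$ is carried by $[1,t]$. For $j\ge0$ write $J_j=[2^j,2^{j+1})$ and $m_j=m(2^j)$.

**Lemma.** For $1\le s\le t\le n$ and $2^j\le t$:

1. $\int f_t=0$ and $\int f_sf_t=\tau(s)-1$.
2. $|df_t|(J_j)\le Cm_j$ and $|d(f_t^2)|(J_j)\le C\sigma(t)2^{-j/2}m_j$.
3. $\Lambda(t):=\sum_{2^j\le t}2^{j/6}m_j\le C\sigma(t)^{1-\eta}$.

*Proof.* (1) Since $v(1)=0$, we have $\int_0^t\tilde q=tv(t)$, so $\int f_t=0$. The function $f_t-f_s$ is constant on $(0,s)$, so

$$\int f_sf_t=\int f_s^2=\int_0^s\tilde q^2-sv(s)^2.$$

The right side vanishes at $s=1$. Its derivative is almost everywhere $q^2-v^2+2v(v-q)=m^2$.

(2) By the bounds (1), $m$ varies by a bounded factor on intervals of the form $[r,2r]$. Integrating $m(\cdot\vee1)^2$ over $[r/2,r]$ gives

$$\sqrt r\,m(r)\le C\sigma(r),\qquad 1\le r\le n.\tag{7}$$

The function $\tilde q$ is nonincreasing. For $r\in J_j$ with $r\le t$,

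$$\tilde q(2^j-)-\tilde q(r)\le v(2^j)-v(r)+m(r)\le Cm_j.$$

The final jump of $f_t$ has size at most $m(t-)$, which is at most $Cm_j$ when $t\in J_j$. This proves the first bound.

By (2) and (7), on $J_j$ both $f_t$ and its left limits are bounded in absolute value by

$$C\sum_{l\ge j,\ 2^l\le t}m_l\le C\sigma(t)2^{-j/2}.$$

The second bound follows.

(3) Let $p=1+|\xi|$, so that $p\eta=1/6$. By (1) and (7),

$$2^{j/2}m_j\le C\min\{\sigma(t),2^{pj}\}\le C\sigma(t)^{1-\eta}2^{j/6}.$$

Multiply by $2^{-j/3}$ and sum. ∎

If $g$ is right-continuous, has bounded variation and vanishes on $[n,\infty)$, Fubini's theorem gives $\sum_i g(\gamma_i)-\int g=-\int A\,dg$. Hence

$$Z(t)=Z(1)-\int A\,df_t,\qquad 1\le t\le n.\tag{8}$$

The measure $d(f_t-f_s)$ is carried by $[s,t]$. So for $1\le s\le t\le n$,

$$|Z(t)-Z(s)|\le C\sum_{j:\ s/2<2^j\le t}m_j\sup_{J_j\cap[s,t]}|A|.\tag{9}$$

### Proof of (a)

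Put $H(t)=-\int B_n\,df_t=\int f_t\,dB_n$. This centred Gaussian process is continuous, because

$$H(t)=-v(t)B_n(t)+\int_{[1,t)}(B_n(t)-B_n(s))\,d\tilde q(s).$$

By part 1 of the Lemma, its covariance is $\tau(s\wedge t)-1$. After adjoining independent Brownian pieces on $[0,1]$ and $[\tau(n),\infty)$, we can write

$$H(t)=W_n(\tau(t))-W_n(1)$$

for a standard Brownian motion $W_n$.

By (8) and part 2 of the Lemma, for all $0<t\le n$,

$$|Z(t)-W_n(\tau(t))|\le\Theta+\sup_{[0,1]}|W_n|+C\Delta\sum_{2^j\le t}(j+1)m_j.\tag{10}$$

The sum is empty for $t<1$ and is at most $C\Lambda(t)$ otherwise. If $\xi>0$, it is bounded by (1). This proves both assertions about $Z$.

For $V$, the range $t\le1$ is covered by $\Theta$. For $t\ge1$, put

$$R(t)^2=\sum_{\gamma_i<t}(q(\gamma_i)-v(t))^2,\qquad \tilde R(t)^2=\sum_if_t(\gamma_i)^2.$$

The triangle inequality gives $|R-\tilde R|\le\Theta$. By the Lemma,

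$$|\tilde R(t)^2-\sigma(t)^2+1|=\Big|\int A\,d(f_t^2)\Big|\le C\|A\|_{2/3}\,\sigma(t)\Lambda(t).$$

Thus $|\tilde R-\sigma|\le1+C\|A\|_{2/3}\Lambda$.

If $N(t)=0$, then $V(t)=R(t)=0$. Otherwise $V^2=R^2-Z^2/N$, and (9) with $s=1$ yields

$$|V(t)-R(t)|\le\frac{|Z(t)|}{\sqrt{N(t)}}\le\sqrt{\frac t{N(t)}}\,\big(\Theta+C\|A\|_{2/3}\Lambda(t)\big).$$

Now (6) and part 3 of the Lemma finish the proof of (a).

### Proof of (b)

Choose $1/2<\nu<\xi'<\xi$. For $t\ge1$ we have $m(t)\le Ct^{-\xi'}$. By (9),

$$\sup_{s\le t\le n}|Z(t)-Z(s)|\le C\|A\|_\nu\, s^{\nu-\xi'},\qquad s\ge1.\tag{11}$$

In particular $\sup|Z|=O_P(1)$.

By (2), both $|q(s)-v(n)|$ and $|v(s)-v(n)|$ are at most $Cs^{-\xi'}$ for $s\ge1$. Take $c=v(n)$ in (3). When $N(s)\ge1$ and $t\ge s\ge 1$, this gives

$$\begin{aligned}0\le V(t)^2-V(s)^2&\le\sum_{\gamma_i\ge s}(q(\gamma_i)-v(n))^2+N(s)\Big(\frac{Z(s)}{N(s)}+v(s)-v(n)\Big)^2\\&\le C\sum_{\gamma_i\ge s}\gamma_i^{-2\xi'}+CN(s)s^{-2\xi'}+\frac{2Z(s)^2}{N(s)}.\end{aligned}$$

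The first two terms have expectation $O(s^{1-2\xi'})$. The last is $O_P(1)/s$ by (6). So the oscillations of $Z$ and $V$ on $[s,n]$ tend to zero in probability as $s\to\infty$, uniformly in large $n$.

Inequality (11) applies equally to the Poisson process, for which $\|A\|_\nu<\infty$ almost surely. Hence $Z_\xi(\infty)$ exists. Since $\Gamma_i\sim i$, a direct calculation gives

$$V_\xi(\infty)^2=\kappa^{-2}\sum_i\Gamma_i^{-2\xi}<\infty.$$

The laws $\mathrm{Bin}(n,u/n)$ and $\mathrm{Poisson}(u)$ are within $u^2/n$ in total variation. We can therefore couple $\{\gamma_i\}$ and $\{\Gamma_i\}$ so that they agree on $(0,n^{1/3}]$ with probability tending to one. By A($\xi$) and (2), $q$ and $v$ converge locally uniformly on $(0,\infty)$. So $(Z,V)-(Z_\xi,V_\xi)\to0$ in probability, uniformly on each fixed $(0,s]$. Together with the oscillation bounds, this proves (b). ∎

## 4. Proof of Theorem 2

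Replacing $X$ by $X\vee0$ leaves the plot unchanged with probability tending to one, so Theorem 1 applies. Karamata's theorem gives $\mu(y)\sim\kappa b(y)$. Consequently,

$$\delta_n=\mu(n/k)/\beta-\kappa\to0,\qquad m(ks)/m(k)\to s^{-\xi}\ \text{ locally uniformly}.$$

The bound on $\Delta$ and $k/n\to0$ show that $w_n(t)=A(kt)/\sqrt k$ converges weakly to a Brownian motion $w$. Put $B(t)=w(t)-tw(1)$. In Steps 1 and 2, convergence is uniform on compact subsets of $(0,2]$.

**Step 1: the joint limit for $\xi<1/2$.** We claim that

$$\Big(w_n,\ \frac{Z(k\,\cdot)}{\sqrt k\,m(k)}\Big)\Rightarrow(w,z),\qquad z(t)=\int_0^t\frac{(1-\xi)s^{-\xi}-t^{-\xi}}{\xi}\,dw(s).$$

We have $\sqrt k\,m(k)\to\infty$ and, by Section 3, $\sup_{[1,n]}|Z-H|=O_P(1)$. So the left side differs by $o_P(1)$ from the Gaussian pair

$$\big(B_n(k\,\cdot)/\sqrt k,\ \ H(k\,\cdot)/(\sqrt k\,m(k))\big).$$

This pair is tight, since the rescaled clock $\tau(kt)/(km(k)^2)$ converges uniformly to $t^{1-2\xi}/(1-2\xi)$.

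The function $s\mapsto f_{kt}(ks)/m(k)$ converges pointwise to the kernel defining $z(t)$. By (1) it is dominated by $Cs^{-\xi-\delta}$, where $\xi+\delta<1/2$, so it converges in $L^2$. All covariances therefore converge, which proves the claim.

Integration by parts gives

$$z(t)=(1-\xi)\int_0^ts^{-1-\xi}B(s)\,ds-t^{-\xi}B(t),\tag{12}$$

because the terms containing $w(1)$ cancel.

**Step 2: the joint limit for $\xi\ge1/2$.** For every $\delta\in(0,1)$,

$$\liminf\frac{\tau(k)}{km(k)^2}\ge\int_\delta^1s^{-2\xi}ds.$$

Hence $\sqrt k\,m(k)=o(\sigma(k))$. By (9),

$$\sup_{\delta\le t\le2}|Z(kt)-Z(k)|=O_P(\sqrt k\,m(k))=o_P(\sigma(k)).\tag{13}$$

Theorem 1 gives $Z(k)/\sigma(k)\Rightarrow\zeta_{1/2}$ if $\xi=1/2$, and $\kappa Z(k)\Rightarrow\zeta_\xi$ if $\xi>1/2$.

These limits hold jointly with $w_n\Rightarrow w$ and are independent of $w$. To see this, use (13) to choose $u_n=o(k)$ with $Z(k)-Z(u_n)=o_P(\sigma(k))$. The variable $Z(u_n)$ depends only on the points below $u_n$. Given those points, the others are i.i.d. uniform on $(u_n,n)$. Since $N(u_n)-u_n=o_P(\sqrt k)$, the conditional law of $w_n$ converges in probability to the law of $w$.

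**Step 3: expansion of the plot.** Inverting (5) gives

$$b(n/(ks))/\beta=s^{-\xi}+o(k^{-1/2})\quad\text{locally uniformly in }s>0.\tag{14}$$

Let $i=\lceil kt\rceil$ and $g=\gamma_i/k$. All remainders below are uniform in $t\in[\varepsilon,1]$, for any fixed $\varepsilon>0$. From $A(\gamma_i)=i-1-\gamma_i$ we get $\sqrt k(g-t)=-w_n(t)+o_P(1)$. By (14),

$$P_n(t)=\xi t^{-1-\xi}\big(w_n(t)-tw_n(1)\big)+o_P(1).$$

Next, $\beta^{-1}\int_0^1b(n/(ks))\,ds=1/(1-\xi)+\delta_n$. Using (14) between $1$ and $g$,

$$\frac{\mu(n/\gamma_i)}\beta=\frac1{g\beta}\int_0^gb(n/(ks))\,ds-\frac{X_{(i)}}\beta=\frac{\delta_n}g+\kappa\frac{X_{(i)}}\beta+o_P(k^{-1/2}).$$

By the definition of $Z$,

$$M_i^*:=\frac1{i-1}\sum_{l<i}(X_{(l)}-X_{(i)})=\frac{\mu(n)Z(\gamma_i)}{i-1}+\mu(n/\gamma_i).$$

Together with Steps 1 and 2 and (1), these formulas show that $M_i^*/X_{(k)}=O_P(1)$.

Without ties, $M_i^*=\hat M(X_{(i)})$. In general, let $l$ be the smallest index with $X_{(l)}=X_{(i)}$. With probability tending to one, $l\ge\varepsilon k/2$, and

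$$\sqrt k\big((l/k)^{-\xi}-(i/k)^{-\xi}\big)=P_n(i/k)-P_n(l/k).$$

Boundedness of $P_n$ in probability gives $i-l=O_P(\sqrt k)$. Its asymptotic equicontinuity then gives $i-l=o_P(\sqrt k)$. So $\hat M(X_{(i)})=M_i^*(1+o_P(k^{-1/2}))$.

From $\mu\sim\kappa b$ we obtain

$$\frac{r_n\mu(n)}{k\beta}\sim\begin{cases}\kappa/(\sqrt k\,m(k)),&\xi<1/2,\\ 1/\sigma(k),&\xi=1/2,\\ \kappa,&\xi>1/2.\end{cases}$$

In the last two cases, $r_n/\sqrt k\asymp\sqrt k\,m(k)/\sigma(k)\to0$. In particular $r_n=O(\sqrt k)$ always, and the expansions above give

$$Q_n(t)=\frac{1+o_P(1)}t\,\frac{r_n\mu(n)}{k\beta}Z(\gamma_i)+\kappa\frac{r_n}{\sqrt k}P_n(t)+(1+o_P(1))\frac{r_n\delta_n}t+o_P(1).$$

For $\xi<1/2$, the sum of the first two terms converges to $\kappa z(t)/t+\kappa P_\xi(t)$, which equals $Q_\xi(t)$ by (12). For $\xi\ge1/2$, it converges to $\zeta_\xi/t$ by Step 2. In both cases the convergence is joint with that of $P_n$. This proves sufficiency.

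If $r_n\delta_n\not\to0$, pass to a subsequence on which it has a nonzero limit in $[-\infty,\infty]$. Then $Q_n(1)$ either is not tight or converges to a nonzero translate of $Q_\xi(1)$. This proves necessity. ∎

## 5. Proof of Theorem 3

Write $\pi=\pi_n$. Maximality of $\pi$ and (1) give $m(\pi)\asymp\pi\sigma(k)$.

**Upper bound.** Since $\xi>0$, (1) and (2) give $v\le Cm$ on $(0,1]$. Outside the event $\{\gamma_1<\pi\}$, which has probability at most $\pi$, we therefore have $\Theta\le C\Theta'$, where

$$\Theta'=\sum_im(\gamma_i)1\{\pi\le\gamma_i<1\}.$$

Fix $p>2/\xi$. By (1), $m(s)\le Cm(\pi)(s/\pi)^{-\xi/2}$ for $s\ge\pi$. Taking $s=1$ shows that $m(\pi)^{-p}\le C\pi$. Rosenthal's inequality for sums of independent nonnegative variables gives

$$E(\Theta')^p\le C\Big[\Big(\int_0^1m\Big)^p+\int_\pi^1m^p\Big]\le C\big[1+\pi m(\pi)^p\big]\le C\pi m(\pi)^p.$$

The other terms on the right of (10) have bounded $p$th moments. By Markov's inequality,

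$$P\Big(\sup_{t\le k}|Z(t)-W_n(\tau(t))|>m(\pi)\Big)\le C\pi.$$

Couple $Y_n$ with the Brownian motion $y\mapsto W_n(y\tau(k))/\sigma(k)$. Since $m(\pi)/\sigma(k)\le C\pi$, we obtain $\rho_n\le C\pi$.

**Lower bound.** The event $\{\gamma_1<\pi\}$ has probability at least $1-e^{-\pi}\ge\pi/2$. On this event $Y_n$ has a jump of size $m(\gamma_1)/\sigma(k)\ge c\pi$, for a constant $c>0$. Its distance from every continuous function is then at least $c\pi/2$. Hence $\rho_n\ge\min(c,1)\pi/2$.

Finally, suppose $\bar F(x)\sim cx^{-1/\xi}$. Then $m(t)\asymp t^{-\xi}$ uniformly on $(0,n]$, so $\pi_n\asymp\sigma(k)^{-1/(1+\xi)}$. Here $\sigma(k)^2\asymp k^{1-2\xi}$ for $\xi<1/2$, and $\sigma(k)^2\asymp\log k$ for $\xi=1/2$. ∎

## 6. Proof of Theorem 4

By (4), the suprema over $I_n$ become suprema over $t\in(\gamma_2,\gamma_{k+1}]$, and

$$L_n=e+\log\big(V(\gamma_{k+1})^2/V(\gamma_3)^2\big).$$

The function $q$ converges locally uniformly to a function with derivative $-(1-\xi)t^{-1-\xi}<0$. Hence $V(\gamma_3)=(q(\gamma_1)-q(\gamma_2))/\sqrt2$ converges in law to a strictly positive variable.

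Also $V(t)\ge V(\gamma_3)$ for $t>\gamma_2$. By Theorem 1(a), $V\ge\sigma/2$ wherever $\sigma$ exceeds a certain $O_P(1)$ level. Together these facts give

$$\sup_{\gamma_2<t\le n}\sigma(t)/V(t)=O_P(1).\tag{15}$$

### Proof of (a)

Let $\tau^*=\tau(\gamma_{k+1})$ and $\lambda=\log\tau(k)\to\infty$. Since $\gamma_{k+1}/k\to1$ in probability, (1) and (7) give $\tau^*/\tau(k)\to1$ in probability. Theorem 1(a) then gives $V(\gamma_{k+1})/\sigma(k)\to1$ in probability, and hence $L_n=\lambda+O_P(1)$.

The limit of $K_n$ follows from Theorem 1(a), Brownian scaling, and $\tau(\gamma_2)=O_P(1)$.

For $T_n$, write $U(x,y)=\sup_{x\le s\le y}|W_n(s)|/\sqrt s$. The Darling–Erdős theorem [9], in its standard form for Brownian motion, states that

$$P\big(a(\log y)\,U(1,y)-d(\log y)\le x\big)\to\exp(-e^{-x}),\qquad y\to\infty.\tag{16}$$

In particular, $U(1,\tau(k))/a(\lambda)\to1$ in probability, and $U(1,\lambda)=o_P(a(\lambda))$. By scaling, $U(\tau(k)/2,2\tau(k))=O_P(1)$. It follows that $U(\lambda,\tau^*)=U(1,\tau(k))$ with probability tending to one.

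We split the supremum defining $T_n$ at $\tau(t)=\lambda$. On the part where $\tau(t)\le\lambda$, (15) and Theorem 1(a) bound it by

$$O_P(1)\big(1+U(1,\lambda)\big)=o_P(a(\lambda)).$$

On the part where $\tau(t)\ge\lambda$, Theorem 1(a) gives, uniformly,

$$\frac{|Z(t)|}{V(t)}=\Big(\frac{|W_n(\tau(t))|}{\sqrt{\tau(t)}}+O_P(\lambda^{-\eta/2})\Big)\big(1+O_P(\lambda^{-\eta/2})\big).$$

Since $a(\lambda)^2\lambda^{-\eta/2}\to0$, we conclude that

$$T_n=U(1,\tau(k))+o_P(1/a(\lambda)).$$

Finally, $L_n=\lambda+O_P(1)$ implies $a(L_n)-a(\lambda)=o_P(1/a(\lambda))$ and $d(L_n)-d(\lambda)=o_P(1)$. Now (16) gives the limit of $G_n$.

### Proof of (b)

In the coupling of Theorem 1(b), $(\gamma_2,\gamma_3)=(\Gamma_2,\Gamma_3)$ with probability tending to one. Also $\gamma_{k+1}\to\infty$ in probability, and $V_\xi(t)\ge V_\xi(\Gamma_3)>0$ for $t>\Gamma_2$. The joint convergence follows.

It remains to exclude atoms. Multiply $Z_\xi$ and $V_\xi$ by $\kappa$, which changes none of the statistics. Condition on $\Gamma_2,\Gamma_3,\dots$. Then $y=\Gamma_1^{-\xi}$ has a density on $(y_0,\infty)$, where $y_0=\Gamma_2^{-\xi}$.

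On $(\Gamma_j,\Gamma_{j+1}]$, $j\ge2$, the process $V_\xi$ has a constant value $V_j(y)$, whose square is a quadratic polynomial in $y$. On the same interval $Z_\xi$ is monotone, with end values of the form $y+z$, where $z$ does not depend on $y$. These quantities converge as $j\to\infty$, and $V_\infty(y)^2=y^2+c$ with $c>0$.

Each supremum therefore equals one of the end values, or the limiting value, of the corresponding ratio. So for every $y$ the limits of $K_n$ and $G_n$ agree, respectively, with a member of the countable families

$$\pm\frac{y+z}{V_\infty(y)}\qquad\text{and}\qquad \pm a(L(y))\frac{y+z}{V_j(y)}-d(L(y)),\quad 2\le j\le\infty.$$

Here $L(y)=e+\log(V_\infty(y)^2/V_2(y)^2)$. All these functions are real analytic on $(y_0,\infty)$. A nonconstant analytic function has countable level sets, so it suffices to show that none is constant.

For the first family this follows from $c>0$. For the second, let $y\downarrow y_0$. Then $V_2(y)=(y-y_0)/\sqrt2$, while $V_j(y)$ has a positive limit for $3\le j\le\infty$. Hence $L(y)\sim2\log(1/(y-y_0))$. There are two cases:

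- The ratio $(y+z)/V_j(y)$ stays bounded. Then the function tends to $-\infty$, because $a(L)=o(d(L))$.
- The ratio has exact order $1/(y-y_0)$. Then the first term dominates, and the function is again unbounded.

In neither case is the function constant. ∎

## 7. Proof of Theorem 5

(a) We treat $G_n$; the proof for $K_n$ is identical. Let $\Psi$ be the limiting distribution function of $G_n$. By Theorem 4, it is continuous and depends only on $\xi$.

Take any deterministic sequence $\theta_n\to\xi$ with $\theta_n<1$. The GPD samples of size $k+1$ and shape $\theta_n$ satisfy A($\xi$). By Theorem 4 and Pólya's theorem, the distribution functions of their statistics converge uniformly to $\Psi$. Thus $\Psi(c_G(k,\theta_n))\to1-\alpha$. This holds for every such sequence, so the subsequence criterion gives

$$\Psi\big(c_G(k,\hat\xi)\big)\xrightarrow{P}1-\alpha.$$

For small $\epsilon>0$, choose $c_\pm$ with $\Psi(c_\pm)=1-\alpha\pm\epsilon$. With probability tending to one, $c_-<c_G(k,\hat\xi)<c_+$. Since $P(G_n\le c_\pm)\to1-\alpha\pm\epsilon$, we conclude that

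$$P\big(G_n\le c_G(k,\hat\xi)\big)\to1-\alpha.$$

This event is exactly the stated coverage event.

(b) With probability tending to one, $\gamma_{k+1}<2k$, so $I_n\subset[b(n/(2k)),\infty)$. For $x\in I_n$ and $t=n\bar F(x)$ we then have

$$|M(x)-\kappa x|\le\omega_nx\le C\omega_nM(x)\le C\omega_n\mu(n)m(t).$$

Replacing $M(x)$ by $\kappa x$ therefore changes each of $K_n$ and $T_n$ by at most

$$C\omega_n\sup_{\gamma_2<t\le2k}\frac{N(t)m(t)}{V(t)}=O_P(\omega_n\sqrt k).$$

For $t\ge1$ this bound uses (7), (15) and $N(t)\le(1+\|A\|_1)t$. The range $\gamma_2<t<1$ contributes $O_P(1)$ to the supremum.

By Theorem 4 and (1), $a(L_n)=O_P(\sqrt{\log\log k})$. So both $K_n$ and $G_n$ change by $o_P(1)$, and the argument for (a) applies. ∎
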